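\documentclass[12pt,a4paper,parskip=half,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\hB}{\hspace*{\fill}$\square$}
\newcommand{\Alg}{GC^{*}\mathbf{Alg}_{\mathrm{sep}}}
\newcommand{\EG}{\mathrm{E}^{G}}
\newcommand{\Es}{\mathrm{E}^{G}_{\mathrm{sep}}}
\newcommand{\Ecl}{\mathrm{E}^{G}_{0}}
\newcommand{\As}{\mathrm{A}^{G}_{\mathrm{sep}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
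\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof that $E$-theory is dualizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunke and D\"unzinger that the
equivariant $E$-theory category of a countable group is dualizable. We test
compactness in the homotopy category, and only against countable sums. This
reduces the analysis to one norm inequality in the free $C^{*}$-algebra on
countably many contractions. The argument needs no results from shape theory and
no $\infty$-category of asymptotic morphisms.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main result}

An object of the category $\mathbf{Pr}^{L}_{\mathrm{st}}$ of presentable stable
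$\infty$-categories is dualizable precisely if it is a retract of a compactly
generated one \cite[Prop.~D.7.3.1]{SAG}. There is a companion notion for a small
$\infty$-category $\bD$ with countable filtered colimits. Let
$\Ind^{\aleph_1}(\bD)\subseteq\Ind(\bD)$ consist of the colimits of sequences of
representables. Then $\bD$ is called compactly assembled if the colimit functor
$|-|:\Ind^{\aleph_1}(\bD)\to\bD$ has a left adjoint.

Fix a countable discrete group $G$, and let $\Alg$ be the category of separable
$G$-$C^{*}$-algebras. Among the homotopy invariant, $K_G$-stable, exact and
countable sum-preserving functors from $\Alg$ to countably cocomplete stable
$\infty$-categories there is an initial one,
\[
\e:\Alg\to\Es\ .
\]
Freely adjoining $\aleph_1$-filtered colimits gives
$\EG:=\Ind_{\aleph_1}(\Es)$, the target of the corresponding universal functor
on all $G$-$C^{*}$-algebras (Remark~\ref{large}). Our purpose is a new proof of
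the main result of \cite{BD}.

\begin{theorem}[Bunke--D\"unzinger]\label{main}
Let $G$ be any countable group. Then $\EG$ is a dualizable object of
$\mathbf{Pr}^{L}_{\mathrm{st}}$, and $\Es$ is compactly assembled.
\end{theorem}

The proof in \cite{BD} first constructs an $\infty$-category $\As$ of asymptotic
morphisms and shows that it is compactly assembled. This uses an equivariant
version of Blackadar's shape theory \cite{Bla85}, a lifting property for squares
of mapping anima, and a theorem on towers with that property. The homotopy
category of $\As$ is then identified by means of Dadarlat's theorem \cite{Dad},
and $\Es$ is reached by three further Bousfield localizations. The proof
outlined in the survey \cite{MuN} also rests on shape theory.

None of these steps occurs in our proof of Theorem~\ref{main}, and we use no
result of \cite{BD}. Like that paper, we do rely on the classical $E$-theory of
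Guentner, Higson and Trout \cite{GHT}. The facts taken from it are listed in
Theorem~\ref{classical}.

\subsection{The argument in more detail}

Let $\bD$ be a small, countably cocomplete, stable $\infty$-category.

\begin{ddd}\label{small}
A map $f:X\to Y$ in $\bD$ is small if, for every map
$g:Y\to\bigoplus_{k\in\nat}Z_k$, the composition $gf$ factors through a finite
subsum. A small exhaustion of $Y$ is a sequence $Y_0\to Y_1\to\cdots$ of small
maps with colimit $Y$.
\end{ddd}

For formal reasons $\Ind_{\aleph_1}(\bD)$ is dualizable if all objects of $\bD$
have small exhaustions (Proposition~\ref{criterion}). So we must construct such
exhaustions in $\Es$.

Put $TA:=C_0((0,1))\otimes K_G\otimes A$. Every object of $\Es$ is represented
by an algebra $B=TA$, and maps between such objects are represented by
asymptotic morphisms. We write $B$ as the quotient of the free
$G$-$C^{*}$-algebra $F$ on a sequence of contractions by a single relation
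$h=0$. Let $F_\eps$ be the quotient by the weaker relation $\|h\|\le\eps$. Then
$\e(B)$ is the colimit of the objects $\e(F_\eps)$ as $\eps\to0$.

The main observation is Proposition~\ref{key}: a homomorphism
$\phi:F_\eps\to TA'$ induces a small map whenever the \emph{strict} inequality
$\|\phi(h)\|<\eps$ holds. Indeed, strictness turns an asymptotic morphism from
$TA'$ to a sum into a true homomorphism on $F_\eps$. Its components with large
index can be contracted to zero by scaling the generators of $F$, without
violating the relation.

This does not apply to the maps $F_\eps\to F_\delta$, whose targets have the
wrong form. We therefore lift the Bott map $B\to T^2B$ to homomorphisms
$F_\eps\to T^2F_\delta$. These induce small maps, and a diagonal argument
assembles them into a small exhaustion.

\subsection{Contents of the paper and sources of the ideas}

Section~\ref{cats} proves the criterion. It is a variant of the
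characterization of dualizable categories by compact exhaustions due to Lurie
and Clausen \cite[Thm.~2.2.15]{KNP}. The use of countable sums and the argument
for Lemma~\ref{square} are found in Efimov's work
\cite[Prop.~2.42, Thm.~2.44]{Efi}. The role of idempotent ideals of maps goes
back to Krause \cite{Kra}.

In Sections~\ref{axioms} and \ref{model} we construct $\Es$ by inverting the
classical $E$-equivalences. This construction is known: see
\cite{Uuy,LN,BEL} and, for equivariant $E$-theory, \cite[Sec.~3.3]{BD}. We prove
what we need about it. The span attached to an asymptotic morphism is classical
as well; see for instance the proof of \cite[Thm.~2.25]{DM}.

Sections~\ref{soft} and \ref{proof} contain the new argument. Approximating an
algebra by softening its relations is Blackadar's idea \cite{Bla85} (see also
\cite{LS}), and applying it to dualizability is the idea of \cite{BD}. That
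asymptotic morphisms become homomorphisms on such approximations was used by
Dadarlat \cite{Dad} and by Carri\'on and Schafhauser \cite[Sec.~2.1]{CS}. Our
contribution is to combine this with the scaling homotopy and the lifted Bott
map, so that no information about higher homotopies is required.

The proof of Theorem~\ref{main} ends with Section~\ref{proof}. The intermediate
result of \cite[Thm.~1.5]{BD} that $\As$ is compactly assembled is not needed
for it. For completeness, Section~\ref{unstable} derives this result from the
same strict inequality.

\section{$\infty$-categories}\label{cats}

\subsection{Small maps}

Throughout Section~\ref{cats}, $\bD$ is a small, countably cocomplete, stable
$\infty$-category, and $[X,Y]:=\pi_0\Map(X,Y)$. The small maps of
Definition~\ref{small} are stable under shifts and under composition with
arbitrary maps on either side. The colimit $Y$ of a sequence $(Y_n)_{n\in\nat}$
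fits into a fibre sequence
\begin{equation}\label{telescope}
\bigoplus_n Y_n\xrightarrow{1-s}\bigoplus_n Y_n\to Y
\xrightarrow{\partial}\bigoplus_n\Sigma Y_n\ ,
\end{equation}
where $s$ is given by the structure maps.

Let $\cJ$ be the class of compositions of two small maps.

\begin{lem}\label{square}
If $f:X\to Y$ is in $\cJ$ and $Y$ has a small exhaustion, then $f$ is a
composition of two maps in $\cJ$.
\end{lem}
\begin{proof}
Write $f=f_2f_1$ with $f_1,f_2$ small, and let $(Y_n)_n$ be a small exhaustion
of $Y$. The equation $(1-\Sigma s)\,\partial f_2=0$ shows inductively that all
components of $\partial f_2$ vanish. Since $\partial f_2$ factors through a
finite subsum, it is zero. Hence $f_2$ lifts to $\bigoplus_nY_n$. As $f_1$ is
small, $f$ lifts to a finite subsum, and therefore to some $Y_m$. In the
factorization $X\to Y_{m+2}\to Y$ obtained in this way both maps belong
to $\cJ$.
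\end{proof}

\subsection{Small exhaustions and dualizability}

\begin{prop}\label{criterion}
Assume that every object of $\bD$ has a small exhaustion. Then
$\Ind_{\aleph_1}(\bD)$ is presentable and dualizable, and $\bD$ is compactly
assembled.
\end{prop}
\begin{proof}
Let $y:\bD\to\Ind(\bD)$ be the Yoneda embedding. For a family
$Z=(Z_k)_{k\in\nat}$ in $\bD$, let $N_Z$ be the cofibre of
$\bigoplus_ky(Z_k)\to y(\bigoplus_kZ_k)$. The category $\Ind_{\aleph_1}(\bD)$
consists of the presheaves sending countable colimits to limits
\cite[Cor.~5.3.5.4]{HTT}. So it is the right orthogonal of the objects $N_Z$ in
$\Ind(\bD)$. It follows that it is presentable and stable, and that its
inclusion has a left adjoint
\[
L:\Ind(\bD)\to\Ind_{\aleph_1}(\bD)\ .
\]
The fibre of each unit $M\to LM$ lies in the localizing subcategory generated by
the $N_Z$.

Call $M$ in $\Ind(\bD)$ negligible if $f^{*}:[yY,M]\to[yX,M]$ vanishes for all
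$f:X\to Y$ in $\cJ$. Negligible objects are closed under shifts, and also under
sums because $yY$ is compact. They are closed under extensions by
Lemma~\ref{square}: given $M'\to M\to M''$ with negligible ends, precomposition
with one map in $\cJ$ makes a map to $M$ lift to $M'$, and a second one kills
the lift. Thus they form a localizing subcategory.

The map $\bigoplus_k[Y,Z_k]\to[Y,\bigoplus_kZ_k]$ is injective for every $Y$, so
its cokernel is $[yY,N_Z]$. Small maps induce zero on this cokernel. Hence $N_Z$
is negligible, and so is the fibre of every unit $M\to LM$.

Now choose a small exhaustion $(Y_n)_n$ of $Y$ in $\bD$ and put
$\hat Y:=\colim_ny(Y_n)$, formed in $\Ind(\bD)$. Then $L\hat Y\simeq yY$. If $N$
is negligible, then any two consecutive maps in the tower
$([yY_n,\Sigma^{j}N])_n$ compose to zero, for every $j$. By the Milnor sequence
the mapping spectrum from $\hat Y$ to $N$ vanishes. We obtain equivalences
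\begin{equation}\label{adjoint}
\Map(\hat Y,M)\simeq\Map(\hat Y,LM)\simeq\Map(yY,LM)
\end{equation}
which are natural in $M$.

Thus $\Map(E,L-)$ is corepresentable for $E=yY$. These objects generate
$\Ind_{\aleph_1}(\bD)$ under colimits, so $L$ has a left adjoint. It is fully
faithful because the right adjoint of $L$ is. This exhibits
$\Ind_{\aleph_1}(\bD)$ as a retract of the compactly generated category
$\Ind(\bD)$ in $\mathbf{Pr}^{L}_{\mathrm{st}}$.

Finally, $LM\simeq y|M|$ for $M$ in $\Ind^{\aleph_1}(\bD)$. So \eqref{adjoint}
also shows that $|-|$ has a left adjoint, with value $\hat Y$ at $Y$.
\end{proof}

\section{$C^{*}$-algebras}

\subsection{The axioms and classical $E$-theory}\label{axioms}

This section fixes notation and states the results we import. Homomorphisms are
equivariant, ideals are closed and invariant, $\otimes$ is the maximal tensor
product, and $\bigoplus$ is the $c_0$-sum. We set
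\[
S:=C_0((0,1)),\quad K:=K(\ell^2),\quad K_G:=K(\ell^2(G)\otimes\ell^2),\quad
TA:=S\otimes K_G\otimes A\ .
\]
The functor $T$ preserves short exact sequences, sums and inductive limits. A
homomorphism $f$ is a $K_G$-equivalence if $\id_{K_G}\otimes f$ is a homotopy
equivalence.

Let $H$ be a functor from $\Alg$ to a pointed $\infty$-category with finite
limits.

\begin{ddd}
We call $H$ homological if it is homotopy invariant (inverts homotopy
equivalences), $K_G$-stable (inverts $K_G$-equivalences) and exact (preserves
zero and sends short exact sequences to fibre sequences). We call it
sum-preserving if it sends countable sums to coproducts.
\end{ddd}

Let $V\subseteq V'$ be non-zero separable unitary representations of $G$. By
Fell absorption, tensoring with $\ell^2(G)$ trivializes the actions on them.
Hence $K_G\otimes K(V)\cong K_G$, and $K(V)\otimes A\to K(V')\otimes A$ is a
$K_G$-equivalence. Using the inclusions $\C\subseteq V\oplus\C\supseteq V$ and
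the cone extension, we get for homological $H$ natural equivalences
\begin{equation}\label{loop}
H(K\otimes A)\simeq H(A),\qquad H(TA)\simeq H(S\otimes A)\simeq\Omega H(A)\ .
\end{equation}

An asymptotic morphism $\psi:A\rightsquigarrow B$ is a homomorphism
\[
\psi:A\to C_b([0,\infty),B)/C_0([0,\infty),B)\ .
\]
It can be composed with homomorphisms on both sides. Homotopies are asymptotic
morphisms to $C([0,1],B)$, and $[[A,B]]$ is the set of homotopy classes.

\begin{theorem}[{\cite[Thm.~2.16, Def.~6.8, Thms.~6.20, 6.21, Prop.~7.1]{GHT}}]
\label{classical}
There is an additive category $\Ecl$ with the same objects as $\Alg$ and with
$\Ecl(A,B)=[[TA,TB]]$. A homomorphism $f$ defines the morphism $[[Tf]]$, which
acts on these sets by composition with $Tf$. Call $f$ an $E$-equivalence if this
morphism is invertible. The following hold.
\begin{enumerate}
\item\label{six} Every short exact sequence induces six-term exact sequences in
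the second variable.
\item\label{tensor} Tensoring with a fixed algebra preserves $E$-equivalences.
\item\label{sums} Countable sums are coproducts in $\Ecl$.
\end{enumerate}
\end{theorem}

We also use Bott periodicity for the trivial group. The kernel $\cT_0$ of the
character of the Toeplitz algebra fits into an extension
\begin{equation}\label{toeplitz}
0\to K\to\cT_0\to S\to0\ ,
\end{equation}
and $0\to\cT_0$ is an $E$-equivalence \cite[Sec.~4]{Cun}. The inclusion of the
three-sphere $SU(2)$ into $U(2)$ generates $K_1(S^{\otimes3})\cong\mathbb{Z}$.
It therefore defines an $E$-equivalence $\beta:S\to S^{\otimes3}\otimes M_2$
\cite[Secs.~23.10, 25.6]{Bla98}.

Both maps remain $E$-equivalences when given the trivial $G$-action: tensor an
asymptotic inverse with $K(\ell^2(G))$. So by
Theorem~\ref{classical}.\ref{tensor}, for every $A$ the algebra $\cT_0\otimes A$
is a zero object of $\Ecl$, and we have an $E$-equivalence
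\begin{equation}\label{bott}
b:TA\xrightarrow{\beta\otimes\id}
S^{\otimes3}\otimes M_2\otimes K_G\otimes A\cong T^{3}A\ .
\end{equation}

\subsection{Construction of $\Es$ as a localization}\label{model}

Here we construct the universal functor and describe morphisms in its target. We
first let asymptotic morphisms act on a homological functor $H$ with stable
target. For $\psi:A\rightsquigarrow B$ consider the algebra
\[
P_\psi:=\{(a,c)\in A\oplus C_b([0,\infty),B)\mid\psi(a)=[c]\}\ .
\]
The projection $\pi:P_\psi\to A$ is surjective with contractible kernel
$C_0([0,\infty),B)$. So $P_\psi$ is separable and $H(\pi)$ is an equivalence. We
define
\[
H(\psi):=H(\ev_0)\circ H(\pi)^{-1}\in[H(A),H(B)]\ .
\]

\begin{lem}\label{span}\mbox{}
\begin{enumerate}
\item\label{span1} We have $H(g\psi f)=H(g)H(\psi)H(f)$ for homomorphisms $f$
and $g$.
\item\label{span2} If $\psi$ lifts to a homomorphism
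$\chi:A\to C_b([0,\infty),B)$, then $H(\psi)=H(\chi_0)$, where
$\chi_t:=\ev_t\chi$. In particular, the notation is consistent for
homomorphisms.
\item\label{span3} The map $H(\psi)$ depends only on the homotopy class
of $\psi$.
\item\label{span4} The functor $H$ inverts $E$-equivalences.
\end{enumerate}
\end{lem}
\begin{proof}
For \ref{span1} use the evident maps $P_{\psi f}\to P_\psi\to P_{g\psi}$. For
\ref{span2} note that $(\id,\chi)$ is a section of $\pi$. Assertion~\ref{span3}
follows from \ref{span1}, applied to the two evaluations
$C([0,1],B)\to B$. Finally, if $\psi$ represents the inverse of an
$E$-equivalence $f$, then $H(\psi)$ is inverse to $H(Tf)$ by
\ref{span1}--\ref{span3}. By \eqref{loop} and stability, $H(f)$ is invertible.
\end{proof}

Let $\e:\Alg\to\Es$ be the Dwyer--Kan localization at the $E$-equivalences. The
first assertion below identifies it with the functor of the introduction.

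\begin{prop}\label{universal}\mbox{}
\begin{enumerate}
\item\label{univ1} The category $\Es$ is stable and countably cocomplete. For
every such category $\bC$, restriction along $\e$ identifies the countable
colimit-preserving functors $\Es\to\bC$ with the homological, sum-preserving
functors $\Alg\to\bC$.
\item\label{univ2} Every map $\e(TA)\to\e(TB)$ has the form $\e(\psi)$ for some
$\psi:TA\rightsquigarrow TB$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Finite limits.} By Theorem~\ref{classical}, a surjection is an
$E$-equivalence if and only if its kernel is zero in $\Ecl$. This condition is
stable under pullback. With the path objects $C([0,1],A)$, the surjections and
$E$-equivalences therefore make $\Alg$ a pointed category of fibrant objects.

We use two general facts about such a category. Its localization has finite
limits, and the localization functor preserves zero and pullbacks along
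fibrations \cite[Prop.~7.5.6]{Cis}. Moreover, every morphism in the localization
has the form $\e(g)\e(w)^{-1}$ with $w$ a weak equivalence \cite[Thm.~1]{Bro}.
The first fact shows that $\e$ is exact. It is homological since homotopy
equivalences and $K_G$-equivalences are $E$-equivalences by definition.

\emph{Stability.} Tensor \eqref{toeplitz} with $A$ and apply $\e$. The middle
term vanishes, so that
\[
\Omega^2\e(A)\simeq\Omega\e(S\otimes A)\simeq\e(K\otimes A)\simeq\e(A)
\]
naturally in $A$. As $\e$ is a localization, $\Omega^2\simeq\id$. Hence $\Es$ is
stable \cite[Cor.~1.4.2.27]{HA}.

\emph{Morphisms and sums.} The functor $\Alg\to\Ecl$ factors through $\e$. This
gives the first map in
\[
[\e A,\e B]\xrightarrow{\ q\ }\Ecl(A,B)=[[TA,TB]]
\xrightarrow{\ r\ }[\e TA,\e TB]\cong[\e A,\e B]\ .
\]
The map $r$ sends $[[\psi]]$ to $\e(\psi)$, and the last bijection comes from
\eqref{loop} and stability. The composition is natural for homomorphisms in $A$
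and fixes every $\e(g)$. By the second fact above it is the identity.

Consequently $r$ is surjective, which is Assertion~\ref{univ2}. Furthermore,
$[\e(-),\e B]$ is a natural retract of $\Ecl(-,B)$, so it sends countable sums
to products by Theorem~\ref{classical}.\ref{sums}. Since $\Es$ is stable and all
its objects have the form $\e B$, it follows that $\e$ is sum-preserving and
that $\Es$ is countably cocomplete.

\emph{The universal property.} Restriction along $\e$ is fully faithful, and it
sends countable colimit-preserving functors to homological, sum-preserving ones.
Conversely, such a functor $H$ factors as $\bar H\e$ by
Lemma~\ref{span}.\ref{span4}. By the description of morphisms as fractions and
the mapping cylinder construction, every arrow of $\Es$ is equivalent to the
image of a surjection. So all fibre sequences come from short exact sequences,
just as all countable coproducts come from sums. Hence $\bar H$ preserves both,
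and thus all countable colimits.
\end{proof}

\begin{rem}\label{large}
A functor on all $G$-$C^{*}$-algebras which preserves $\aleph_1$-filtered
colimits (called s-finitary in \cite{BD}) is the left Kan extension of its
restriction to $\Alg$. If the target is cocomplete and stable, then it is
homological and sum-preserving as soon as this restriction is. Indeed, homotopy
invariance and $K_G$-stability can be tested on the natural maps
$A\to C([0,1],A)$ and $K(V)\otimes A\to K(V')\otimes A$, while short exact
sequences and countable sums are $\aleph_1$-filtered unions of separable ones
(cf.\ \cite[Sec.~3]{BEL}). So $\EG=\Ind_{\aleph_1}(\Es)$ is the target of the
universal functor with all these properties. \hB
\end{rem}

The functor $\e$ is known to preserve inductive limits
(\cite[Prop.~3.17]{BD}, following \cite{MeN}). The case we need has a quick
proof by a geometric series. Let $I_0\subseteq I_1\subseteq\cdots$ be ideals in
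a separable algebra $A$, and let $I$ be the closure of their union.

\begin{lem}\label{continuity}
The canonical map $\colim_n\e(A/I_n)\to\e(A/I)$ is an equivalence.
\end{lem}
\begin{proof}
By exactness it suffices to show that $\colim_n\e(I/I_n)\simeq0$. Put
$C:=\bigoplus_nI/I_n$, and let $\sigma:C\to C$ be the shift given by the
quotient maps. In view of \eqref{telescope} we must invert $1-\e(\sigma)$.

We have $\|\sigma^kx\|\to0$ for $x$ in any one summand, and hence for all $x$ in
$C$. So $\tau(x):=(\sigma^kx)_{k\in\nat}$ defines a homomorphism
$\tau:C\to\bigoplus_kC$. Let $u$ be the composition of $\e(\tau)$ with the fold
map $\bigoplus_k\e(C)\to\e(C)$. The identities $\tau=(\id,\tau\sigma)$ and
$\tau\sigma=(\bigoplus_k\sigma)\tau$ give
$u=1+u\,\e(\sigma)=1+\e(\sigma)\,u$. Thus $u$ is the required inverse.
\end{proof}

\subsection{Soft relations}\label{soft}

We now produce small maps in $\Es$. Let $F$ be the universal $C^{*}$-algebra
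generated by contractions $x_{g,l}$ for $(g,l)$ in $G\times\nat$, with the
action $g'x_{g,l}=x_{g'g,l}$. It is separable. A homomorphism $F\to A$ is the
same as a sequence of contractions in $A$, namely the images of the $x_{1,l}$.
This has three consequences.
\begin{itemize}
\item Every separable $G$-$C^{*}$-algebra is a quotient of $F$.
\item Homomorphisms from $F$ lift along all surjections, because contractions
lift to contractions.
\item Multiplying the generators by $s$ in $[0,1]$ defines a point-norm
continuous path of homomorphisms $\rho_s:F\to F$ from $\rho_0=0$ to
$\rho_1=\id$.
\end{itemize}

Fix a positive element $h$ of $F$. For $\eps>0$, let $I_\eps$ be the ideal
generated by $(h-\eps)_+$, and set $F_\eps:=F/I_\eps$. Then
\begin{equation}\label{softrel}
\Hom(F_\eps,A)=\{\phi\in\Hom(F,A)\mid\|\phi(h)\|\le\eps\}\ ,
\end{equation}
and we use the same symbol for corresponding maps on $F$ and $F_\eps$. As $\eps$
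decreases to $0$, the ideals $I_\eps$ increase, and their union is dense in the
ideal generated by $h$.

Let $A$ be in $\Alg$ and $\phi:F\to TA$ be a homomorphism.

\begin{prop}\label{key}
If $\|\phi(h)\|<\eps$, then $\e(\phi):\e(F_\eps)\to\e(TA)$ is small.
\end{prop}
\begin{proof}
Consider a map $g$ from $\e(TA)$ to a countable sum. By \eqref{loop} and
stability we may take the summands to be of the form $\e(TC_k)$. The sum is then
$\e(Z)$ for $Z:=\bigoplus_kTC_k\cong T(\bigoplus_kC_k)$. By
Proposition~\ref{universal}.\ref{univ2} we have $g=\e(\psi)$ for some
$\psi:TA\rightsquigarrow Z$.

Lift $\psi\phi$ to a homomorphism $\chi:F\to C_b([0,\infty),Z)$. Then
\[
\limsup_{t\to\infty}\|\chi_t(h)\|=\|\psi\phi(h)\|\le\|\phi(h)\|<\eps\ .
\]
Replacing $\chi_t$ by $\chi_{\max(t,t_0)}$ for large $t_0$, we obtain a lift
with $\|\chi(h)\|\le\eps$. It is defined on $F_\eps$ by \eqref{softrel}.
Lemma~\ref{span} now gives
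\[
g\circ\e(\phi)=\e(\chi_0)\qquad\text{for the homomorphism }\chi_0:F_\eps\to Z\ .
\]

Let $\chi_0^k:F\to TC_k$ be the components of $\chi_0$. The set
$\{\chi_0\rho_s(h)\mid s\in[0,1]\}$ is compact in the $c_0$-sum $Z$. Hence there
is an $m$ such that $\|\chi_0^k\rho_s(h)\|\le\eps$ for all $k>m$ and all $s$.
The homomorphisms
\[
\theta_s:=(\chi_0^0,\dots,\chi_0^m,\
\chi_0^{m+1}\rho_s,\ \chi_0^{m+2}\rho_s,\dots):F\to Z
\]
therefore satisfy $\|\theta_s(h)\|\le\eps$. They form a homotopy of
homomorphisms $F_\eps\to Z$ from $\theta_1=\chi_0$ to $\theta_0$, and $\theta_0$
takes values in $\bigoplus_{k\le m}TC_k$.
\end{proof}

\subsection{$E$-theory is dualizable}\label{proof}

\begin{prop}\label{exhaustion}
Every object of $\Es$ has a small exhaustion.
\end{prop}
\begin{proof}
The object is equivalent to $\e(B)$ for an algebra of the form $B=TA$. By
\eqref{bott} we have an $E$-equivalence $b:B\to T^2B$. Choose a surjection
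$p:F\to B$ and a strictly positive element $h$ of its kernel $I$. Choose further
a lift $c:F\to T^2F$ of $bp$ along $T^2p$.

The element $c(h)$ lies in $\ker(T^2p)=T^2I$, which is the closure of the union
of the ideals $T^2I_\delta$. So its norm in $T^2F_\delta$ tends to zero with
$\delta$. Starting with $\eps_0:=1$, we can thus choose
$0<\eps_{n+1}\le\eps_n/2$ such that the norm of $c(h)$ in $T^2F_{\eps_{n+1}}$ is
less than $\eps_n$. Put $B_n:=F_{\eps_n}$. Then $c$ induces homomorphisms
\[
b_n:B_n\to T^2B_{n+1}\ ,
\]
which are compatible with the quotient maps $B_n\to B_{n+1}\to B$ and with $b$.
Each $\e(b_n)$ is small by Proposition~\ref{key}.

Consider the commutative diagram $\nat\times\nat\to\Alg$ with values
\[
X_{n,k}:=T^{2k}B_{n+k}\ .
\]
Its maps in the $n$-direction are the quotient maps, and those in the
$k$-direction are $T^{2k}(b_{n+k})$. By Lemma~\ref{continuity} the quotient maps
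$X_{n,k}\to T^{2k}B$ induce equivalences
$\colim_n\e(X_{n,k})\simeq\e(T^{2k}B)$. The resulting sequence in $k$ has the
structure maps $\e(T^{2k}b)\simeq\Omega^{2k}\e(b)$, which are equivalences. As
the diagonal of $\nat\times\nat$ is cofinal, we get
\[
\colim_k\e(X_{k,k})\simeq\colim_k\colim_n\e(X_{n,k})\simeq\e(B)\ .
\]
The map $\e(X_{k,k})\to\e(X_{k+1,k+1})$ has the small map
$\e(T^{2k}b_{2k})\simeq\Omega^{2k}\e(b_{2k})$ as a factor. So it is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{universal} and \ref{exhaustion},
Proposition~\ref{criterion} applies to $\bD=\Es$.
\end{proof}

\subsection{Supplement: the unstable case}\label{unstable}

This section is not used above. From the preceding ones it needs only $F$ and
\eqref{softrel}. Call a functor on $\Alg$ continuous if it is homotopy invariant
and preserves countable filtered colimits, or equivalently colimits of
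sequences. The category $\As$ of \cite{BD} is by definition the target of the
initial continuous functor to an $\infty$-category with countable filtered
colimits.

For positive $h$ in $F$ and $\eps>0$, let $U_\eps(Z)$ be the anima of the space
\[
\{\phi\in\Hom(F,Z)\mid\|\phi(h)\|<\eps\}
\]
with the point-norm topology.

\begin{lem}\label{open}
The functor $U_\eps$ is continuous.
\end{lem}
\begin{proof}
Homotopy invariance is clear. Let $Z=\colim_iZ_i$ be an inductive limit and $D$
a closed disc. Suppose we are given $v:D\to U_\eps(Z)$ and a lift
$u:\partial D\to U_\eps(Z_i)$ of its boundary value. It suffices to extend $u$
to $w:D\to U_\eps(Z_j)$, for some $j\ge i$, such that the image of $w$ is
homotopic to $v$ relative to $\partial D$.

View $v$ and $u$ as sequences of contractions $v_l$ in $C(D,Z)$ and $u_l$ in
$C(\partial D,Z_i)$. Approximating $h$ by a polynomial, we find $m$ and
$\delta>0$ such that $\|v'(h)\|<\eps$ for every $v':F\to C(D,Z)$ with
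$\|v'_l-v_l\|<\delta$ for $l\le m$.

Extend each $u_l$ to a contraction $w_l$ in $C(D,Z_i)$. For $l\le m$, add to
$w_l$ an element of $C_0(D\setminus\partial D,Z_j)$, with $j$ large, and apply
the natural retraction $x\mapsto x\min(1,|x|^{-1})$ onto the unit ball. In this
way we arrange that the image of $w_l$ is $\delta$-close to $v_l$, without
changing boundary values. Linear interpolation of the generators is now a
homotopy in $U_\eps(Z)$, relative to $\partial D$, between $v$ and the image of
$w$. In particular the image of $w(h)$ has norm less than $\eps$, so
$\|w(h)\|<\eps$ after increasing $j$.
\end{proof}

\begin{kor}
The initial continuous functor exists, and its target $\As$ is compactly
assembled.
\end{kor}
\begin{proof}
The localization of $\Alg$ at the homotopy equivalences has the point-norm
spaces $\Hom(A,B)$ as its mapping anima (apply the dual of
\cite[Prop.~1.3.4.7]{HA}, as in \cite[Prop.~3.5]{Bun}). Let $\bP$ be its
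$\Ind^{\aleph_1}$-completion and $y:\Alg\to\bP$ the canonical functor. Every
object of $\bP$ has the form $\colim_iy(Z_i)$ for a sequence in $\Alg$. Every
homotopy invariant functor $H$ to a category with countable filtered colimits
has a unique extension $\tilde H$ to $\bP$ preserving these colimits.

Let $W$ be the class of maps inverted by $\tilde H$ for all continuous $H$. Let
$\As\subseteq\bP$ consist of the objects $X$ for which $\Map(X,-)$ inverts $W$.
Both $W$ and $\As$ are closed under countable filtered colimits.

Write an algebra $Z$ as the quotient of $F$ by the ideal generated by a positive
element $h$. Put $\eps_n:=2^{-n}$ and $\hat Z:=\colim_ny(F_{\eps_n})$. Then
$\hat Z\to y(Z)$ is in $W$. The inclusions
\[
\Hom(F_{\eps_{n+1}},-)\subseteq U_{\eps_n}\subseteq\Hom(F_{\eps_n},-)
\]
give $\Map(\hat Z,-)\simeq\lim_n\tilde U_{\eps_n}$. So $\hat Z$ belongs to $\As$
by Lemma~\ref{open}.

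For $M=\colim_iy(Z_i)$ and $Z=\colim_iZ_i$, the map $M\to y(Z)$ is in $W$. Hence
$\hat Z\to y(Z)$ lifts to a map $\hat Z\to M$, which is again in $W$. Therefore
the inclusion of $\As$ has a right adjoint $R$, which inverts $W$ and has
counits in $W$. By the closure properties above, $R$ preserves countable
filtered colimits, so $a:=Ry$ is continuous. It is initial because $R$ is a
localization and $\tilde H\simeq\tilde H|_{\As}\circ R$ for continuous $H$.

Finally, let $X=\colim_ny(Z_n)$ belong to $\As$. For an object $(M_i)_i$ of
$\Ind^{\aleph_1}(\As)$ we have natural maps
\begin{align*}
\Map(X,\colim_iM_i)&\simeq\lim_n\colim_i\Map_{\bP}(yZ_n,M_i)\\
&\xrightarrow{\ R\ }\lim_n\colim_i\Map(aZ_n,M_i)\to\Map(X,\colim_iM_i)\ .
\end{align*}
Their composition is the identity, since $R$ restricts to the identity of $\As$.
Thus $\Map(X,|-|)$ is a retract of the functor corepresented by the ind-object
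$(aZ_n)_n$. The category $\Ind^{\aleph_1}(\As)$ has sequential colimits and is
therefore idempotent complete. So $\Map(X,|-|)$ is corepresentable.
\end{proof}

\end{document}
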